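\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[utf8]{inputenc}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\RR}{\mathbb{R}}

\title{Maximal numbers of Birch and Tverberg partitions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the maximal number of Tverberg partitions of a generic point set in $\RR^d$ into $k+1$ parts, up to a factor which is polynomial in $k$ for fixed $d$ and is $e^{o(kd)}$ uniformly in $d$. The answer is $c_d^k(k!)^d$ with $c_d=(d+1)^d/(2^dd!)$. For Birch partitions into $k$ parts we prove the upper bound $c_d^{k-1}(k!)^d$, in which $c_d$ is optimal. Furthermore, we show that the upper bound $(k!)^d$ conjectured by Hell fails for all but finitely many pairs $k,d\geq 2$. The case $k=2$ answers a question of von Stengel on complementary vertices of simple polytopes.
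\end{abstract}

\maketitle

\section{Introduction}\label{sec-intro}

In \cite{Tve66} it is proven that any $k(d+1)+1$ points in $\RR^d$ can be divided into $k+1$ parts whose convex hulls have a common point. These so called \textit{Tverberg partitions} (Definition \ref{def-tverberg}) are closely related to \textit{Birch partitions} (Definition \ref{def-birch}), which go back to \cite{Bir59}. For the latter we divide $k(d+1)$ points into $k$ simplices, each of which contains the origin.

For generic points and $k\ge2$ there are many Tverberg partitions, and their number depends on the configuration when $d\geq2$. Sierksma conjectured that it is at least $(k!)^d$, see \cite[Section 4.1]{BS18}. This value is attained by $d+1$ clusters around a central point, and by the further families of \cite{Whi17} and \cite{BLN17}. Lower bounds were found in \cite{VZ93} and \cite{Hel07} when $k+1$ is a prime power, and recently in \cite{BB26} without this assumption. The preprint \cite{Asy26} obtains the logarithmic growth predicted by Sierksma.

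Much less is known about how large these numbers can be. In \cite{Hel08} Hell proves a sharp lower bound for the number of Birch partitions, provided that one exists. On the basis of computer experiments he conjectures there that this number is \textit{at most} $(k!)^d$, which is again the value for $d+1$ clusters. For $k=2$ this amounts to a question of von Stengel \cite{vS99}, see also \cite{BK99} and \cite{LR}: among simple polytopes of dimension $D$ with $2D$ facets, does the cube have the most pairs of vertices without a common facet? Tverberg partitions are special colorful simplices, and the maximal number of colorful simplices containing the origin was determined in \cite{ABP19}. In our situation, however, that number is within a factor $e^{O(d)}$ of the number of all ordered partitions.

In this paper we will show that both maxima are governed by the constant
$$c_d=\frac{(d+1)^d}{2^d\,d!},\qquad c_1=1,\quad c_2=\frac98,\quad c_3=\frac43,\quad\ldots$$
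The number of Birch partitions never exceeds $c_d^{k-1}(k!)^d$, and $c_d$ cannot be replaced by a smaller number (Theorem \ref{thm-birch}). The maximal number of Tverberg partitions equals $c_d^k(k!)^d$ up to a polynomial factor if $d$ is fixed, and up to a factor $\exp(O(d\sqrt k\log (k+1)))$ for all $k$ and $d$ (Theorem \ref{thm-tverberg}). The main inputs are the results of Wendel \cite{Wen62} and of Wagner and Welzl \cite{WW01} on random simplices. To obtain an estimate which is uniform in $d$, we combine the latter with Sarkaria's tensor construction \cite{Sar92}, applied to about $\sqrt k$ parts at a time.

Random configurations do not beat Hell's bound when $k$ is small. We therefore introduce \textit{systems} (Definition \ref{def-system}), in which each part is tested against its own vector configuration. We show that many copies of a system can be realized inside a single point configuration, at the cost of a bounded number of additional dimensions (Theorem \ref{thm-realization}). As a consequence, the maximal number of Birch partitions into $k$ parts grows exponentially in $d$ with a base $\beta_k>k!$ for every $k\geq2$ (Corollary \ref{cor-limit} and Theorem \ref{thm-beta}). Hence Hell's bound fails for all but finitely many pairs $k,d\geq2$ (Corollary \ref{cor-hell}), and the answer to von Stengel's question is negative (Corollary \ref{cor-polytope}).

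We do not determine the exact maxima or the exact values of the $\beta_k$, and our results say nothing new about Sierksma's conjecture. The remaining gaps are described at the end of Section \ref{sec-high}.

\section{Preliminaries and known results}\label{sec-pre}

Let $k,d\geq1$. We write throughout $q=d+1$ and $r=k+1$, so that $c_d=q^q/(2^dq!)$. We will use Stirling's estimates in the form
\begin{equation}\label{eq-stirling}
\sqrt{2\pi m}\,(m/e)^m\leq m!\leq e\sqrt m\,(m/e)^m\qquad (m\geq1).
\end{equation}

\subsection{Surrounding families}
Our families of vectors are finite and labeled. Members with different labels are regarded as different, even if they are equal as vectors.

\begin{definition}[Surrounding family]
A family of vectors in $\RR^D$ is called \textit{surrounding} if the origin lies in the interior of its convex hull. Equivalently, the vectors span $\RR^D$ and satisfy a linear relation in which all coefficients are strictly positive.
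\end{definition}

\begin{remark}\label{rem-open}
A family remains surrounding under small perturbations, under linear automorphisms of $\RR^D$, and when its members are multiplied by positive numbers. A family $v_0,\ldots,v_D$ is surrounding if and only if $v_1,\ldots,v_D$ is a basis in which $-v_0$ has strictly positive coordinates.
\end{remark}

\begin{example}[Alternating families]\label{ex-alternating}
Let $\gamma_m(t)=(1,t,\ldots,t^{m-1})\in\RR^m$ and $t_0<\ldots<t_m$. Up to a factor, the only linear relation among the $\gamma_m(t_i)$ has the coefficients $\prod_{j\neq i}(t_i-t_j)^{-1}$, whose signs alternate. So for $\eta_i\in\{\pm1\}$ the family of the vectors $\eta_i\gamma_m(t_i)$ is surrounding if and only if the $\eta_i$ alternate. This is the dual form of Gale's evenness condition for cyclic polytopes \cite{Gal63}.
\end{example}

\subsection{Birch and Tverberg partitions}

\begin{definition}[Birch partition]\label{def-birch}
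Let $X$ be a family of $kq$ points in $\RR^d$. A \textit{Birch partition} of $X$ is an unordered partition into $k$ surrounding subfamilies of size $q$. We denote by $B(k,d)$ the maximal number of Birch partitions of such a family.
\end{definition}

By Remark \ref{rem-open} this maximum is attained by families in general position with respect to the origin, which is the setting of \cite{Hel08}. Hell's conjecture states that $B(k,d)\leq(k!)^d$.

A finite set $X\subset\RR^d$ is in \textit{strong general position} if the following two conditions hold. First, any $q$ or fewer of its points are affinely independent. Second, if $S_1,\ldots,S_s$ are disjoint non-empty subsets of size at most $q$ whose affine hulls have a common point, then the intersection of these affine hulls has codimension $\sum_a(q-|S_a|)$. Sets whose coordinates are algebraically independent have this property, see \cite{Tve66} and \cite{PS}. In particular it can be achieved by an arbitrarily small perturbation.

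\begin{definition}[Tverberg partition]\label{def-tverberg}
Let $X$ be a set of $kq+1$ points in $\RR^d$. A \textit{Tverberg partition} of $X$ is an unordered partition into $r$ parts whose convex hulls have a common point. We denote by $T(r,d)$ the maximal number of Tverberg partitions of such a set in strong general position.
\end{definition}

\begin{remark}\label{rem-BT}
Add the origin to a family with $B(k,d)$ Birch partitions and perturb all points slightly. Each Birch partition gives a Tverberg partition in which the new point is a part on its own. Thus $T(k+1,d)\geq B(k,d)$.
\end{remark}

We recall the construction of \cite{Sar92} in the form given in \cite{BO97}. For $s\geq2$ choose $u_1,\ldots,u_s\in\RR^{s-1}$ whose only linear relation, up to a factor, is $\sum_a u_a=0$. To disjoint sets $S_1,\ldots,S_s\subset\RR^d$ we associate the family
$$V(S_1,\ldots,S_s)=\big((x,1)\otimes u_a\ \big|\ 1\leq a\leq s,\ x\in S_a\big)\quad\text{in }\RR^q\otimes\RR^{s-1}.$$

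\begin{lemma}[Properties of generic Tverberg partitions]\label{lem-generic}
Consider a Tverberg partition of a set of $kq+1$ points in strong general position.
\begin{itemize}
\item[(a)] Every part has at most $q$ points, and between $1$ and $d$ parts have fewer than $q$ points. The affine hulls of the latter meet in a single point, which lies in the interior of the convex hull of every other part.
\item[(b)] If $S_1,\ldots,S_s$ are any $s\geq2$ of the parts, then $V(S_1,\ldots,S_s)$ is surrounding.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Let $p$ be a common point of the convex hulls. By Carath\'eodory's theorem each part $S$ has a subset $S'$ of size at most $q$ whose convex hull contains $p$ in its relative interior. Strong general position gives $\sum_S(q-|S'|)\leq d$, that is, $\sum_S|S'|\geq rq-d=kq+1$. Hence $S'=S$ for all parts, and $\sum_S(q-|S|)=d$. All assertions follow.

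(b) A family of coefficients $\lambda_x$ is a linear relation for $V(S_1,\ldots,S_s)$ if and only if the vector $\sum_{x\in S_a}\lambda_x(x,1)$ does not depend on $a$. The barycentric coordinates of $p$ therefore give a strictly positive relation. As the parts are affinely independent, the space of all relations is isomorphic to the intersection of the linear spans of the sets $S_a\times\{1\}$. Its dimension is
$$1+d-\sum_{a=1}^s(q-|S_a|)=\sum_{a=1}^s|S_a|-(s-1)q.$$
So the family has rank $(s-1)q$, and it spans $\RR^q\otimes\RR^{s-1}$.
\end{proof}

\subsection{Random simplices containing the origin}
Part (a) of the following theorem is due to Wagner and Welzl \cite{WW01}. It is a continuous version of the upper bound theorem for polytopes. Part (b) is due to Wendel \cite{Wen62}.

\begin{theorem}[Probability of containing the origin]\label{thm-WW}
Let $\mu$ be an absolutely continuous probability measure on $\RR^D$. Let $p(\mu)$ be the probability that $D+1$ independent points with law $\mu$ contain the origin in their convex hull.
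\begin{itemize}
\item[(a)] We have $p(\mu)\leq2^{-D}$.
\item[(b)] If $\mu$ is invariant under $x\mapsto-x$, then $p(\mu)=2^{-D}$.
\end{itemize}
\end{theorem}

\begin{corollary}[Number of surrounding subfamilies]\label{cor-WW}
Consider a family of at most $M$ vectors in $\RR^D$, and put $u(M,D)=\frac{M^{D+1}}{2^D(D+1)!}$.
\begin{itemize}
\item[(a)] At most $u(M,D)$ subfamilies of size $D+1$ are surrounding.
\item[(b)] For $1\leq t\leq M$, at most $u(M,D)\,(eM/t)^t$ subfamilies of size at most $D+1+t$ are surrounding.
\end{itemize}
\end{corollary}

\begin{proof}
After adding vectors we can assume that there are exactly $M$ of them.

(a) Let $\mu$ be the law of a point obtained by choosing one of the $M$ labels uniformly, and then a uniform point in a small ball around the corresponding vector. By Remark \ref{rem-open}, for a sufficiently small radius each surrounding subfamily of size $D+1$ contributes $(D+1)!/M^{D+1}$ to $p(\mu)$. Now apply Theorem \ref{thm-WW} (a).

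(b) After a small perturbation any $D$ or fewer of the vectors are linearly independent, and no surrounding subfamily has been lost. By Carath\'eodory's theorem each surrounding subfamily now contains a surrounding subfamily of size $D+1$. There are at most $\sum_{i\leq t}\binom Mi\leq(eM/t)^t$ ways to choose its remaining members.
\end{proof}

\section{Partitions into many parts and their count}\label{sec-many}

\subsection{Birch partitions}
We start with the corrected form of Hell's inequality. Note that $c_{d+1}/c_d=\frac12(1+1/q)^q\geq\frac98$, and hence
\begin{equation}\label{eq-cd}
c_d\geq(9/8)^{d-1}\geq1.
\end{equation}

\begin{theorem}[Maximal number of Birch partitions]\label{thm-birch}
For all $k,d\geq1$ we have
$$(e\sqrt k)^{-d}\,c_d^k\,(k!)^d\ \leq\ B(k,d)\ \leq\ c_d^{k-1}(k!)^d.$$
\end{theorem}

\begin{proof}
We choose the parts of an ordered Birch partition one after the other. When $j\geq2$ parts are still missing, there are $jq$ unused points. By Corollary \ref{cor-WW} (a) there are then at most $u(jq,d)=c_dj^q$ choices for the next part. The last part is determined by the others. This gives $k!\,B(k,d)\leq c_d^{k-1}(k!)^q$, which is the upper bound.

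For the lower bound take $kq$ independent standard Gaussian points. By Theorem \ref{thm-WW} (b), a fixed partition into $k$ parts of size $q$ is a Birch partition with probability $2^{-dk}$. So the expected number of Birch partitions is
$$\frac{(kq)!}{k!\,(q!)^k\,2^{dk}}=c_d^k\,(k!)^d\cdot\frac{(kq)!}{(k!)^q\,q^{kq}}.$$
By \eqref{eq-stirling} the last fraction is at least $\sqrt{2\pi kq}\,(e\sqrt k)^{-q}$. This is at least $(e\sqrt k)^{-d}$, since $q\geq2$.
\end{proof}

\begin{example}[Counterexamples with many parts]\label{ex-51}
Let $d\geq2$. Then $c_d\geq(9/8)^{d/2}$ by \eqref{eq-cd}, so Theorem \ref{thm-birch} gives
$$\frac{B(k,d)}{(k!)^d}\geq\left(\frac{(9/8)^k}{e^2k}\right)^{d/2}.$$
The expression in brackets increases for $k\geq9$, and $(9/8)^{51}>400>51e^2$. Thus $B(k,d)>(k!)^d$ for all $k\geq51$ and all $d\geq2$.
\end{example}

\subsection{Tverberg partitions}
For a Tverberg partition the common point is not prescribed. If $d$ is small compared to $r$ we can sum over all candidates for it. For large $d$ there are too many candidates, and we use instead that any few of the parts already have to meet.

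\begin{lemma}[Choosing several parts at once]\label{lem-group}
Let $X$ be a set of $kq+1$ points in strong general position, let $2\leq s\leq j\leq r$, and let $Y\subset X$ have at most $jq$ points. Consider the tuples $(S_1,\ldots,S_s)$ of subsets of $Y$ which occur as distinct parts of a Tverberg partition of $X$. Their number is at most
$$(ej/2)^{sq}\,(4es)^q.$$
\end{lemma}

\begin{proof}
Put $D=(s-1)q$ and $M=sjq$. The family of all $(x,1)\otimes u_a$ with $x\in Y$ and $1\leq a\leq s$ consists of at most $M$ vectors in $\RR^D$. A tuple as in the statement is determined by the subfamily $V(S_1,\ldots,S_s)$. By Lemma \ref{lem-generic} this subfamily is surrounding and has at most $sq=D+1+d$ members. By Corollary \ref{cor-WW} (b) and \eqref{eq-stirling} the number of tuples is therefore at most
$$2^{-D}\left(\frac{eM}{D+1}\right)^{D+1}\left(\frac{eM}{d}\right)^d.$$
We have $\frac M{D+1}\leq\frac{js}{s-1}$, $\big(\frac s{s-1}\big)^{D+1}\leq2e^q$ and $\frac Md\leq2sj$. So this is at most
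$$2^{q-sq}\,(ej)^{sq}\cdot2e^q\,(2s)^d=(ej/2)^{sq}\,(4e)^q\,s^d,$$
which implies the claim.
\end{proof}

\begin{theorem}[Maximal number of Tverberg partitions]\label{thm-tverberg}
For all $k,d\geq1$ and $r=k+1$ the following holds.
\begin{itemize}
\item[(a)] We have
$$(e\sqrt k)^{-d}\ \leq\ \frac{T(r,d)}{c_d^k\,(k!)^d}\ \leq\ d\,(kq+1)^{d^2}.$$
\item[(b)] There is an absolute constant $C$ such that $T(r,d)\leq r^{Cd\sqrt r}\,c_d^k\,(k!)^d$.
\end{itemize}
\end{theorem}

\begin{proof}
(a) The lower bound follows from Remark \ref{rem-BT} and Theorem \ref{thm-birch}. For the upper bound let $n=kq+1$. There are at most $n^d$ non-empty subsets of size at most $d$. So by Lemma \ref{lem-generic} (a) the parts with fewer than $q$ points can be chosen in at most $d\,n^{d^2}$ ways. They determine the common point. Taking this point as the origin, the remaining parts form a Birch partition with at most $k$ parts. By Theorem \ref{thm-birch} and \eqref{eq-cd} there are at most $c_d^k(k!)^d$ choices for it.

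(b) If $d\leq\sqrt r$, then $n\leq rq\leq r^3$. Hence $d\,n^{d^2}\leq r^{4d\sqrt r}$, and the claim follows from (a).

Assume now that $d>\sqrt r$. Put $s=\lceil\sqrt r\rceil$, so that $2\leq s\leq r$, and write $r=gs+t$ with $0\leq t<s$. We count ordered Tverberg partitions by choosing $g$ groups of $s$ parts one after the other, and then the last $t$ parts.

When $j$ parts are still missing, there are at most $jq$ unused points by Lemma \ref{lem-generic} (a). So Lemma \ref{lem-group} applies to the $g$ groups, with $j$ running through $J=\{r,r-s,\ldots,r-(g-1)s\}$. There are at most $s^{sq}$ choices for the last $t$ parts.

For $j\in J\setminus\{r\}$ we use $j^s\leq(j+1)\cdots(j+s)$. The integers occurring on the right are at most $r$, and they are different for different $j$. Hence $\prod_{j\in J}j^s\leq r^s\,r!$. We obtain
$$r!\,T(r,d)\leq s^{sq}\prod_{j\in J}(ej/2)^{sq}(4es)^q\leq(r!)^q\,(e/2)^{rq}\,\big(r^s\,s^s\,(4es)^g\big)^q.$$
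By \eqref{eq-stirling} we have $(e/2)^q\leq eq\,c_d$ and $c_d\leq e^q$. Therefore
$$\frac{T(r,d)}{c_d^k\,(k!)^d}\leq r^d\,e^q\,(eq)^r\,\big(r^s\,s^s\,(4es)^g\big)^q.$$
The function $\log(ex)/x$ decreases for $x\geq1$, and $q>\sqrt r$. So $r\log(eq)\leq q\sqrt r\log(e\sqrt r)$. Since also $s\leq2\sqrt r$, $g\leq\sqrt r$ and $q\leq2d$, the logarithm of the right hand side is $O(d\sqrt r\log r)$ with an absolute constant.
\end{proof}

\begin{corollary}[Uniform asymptotics]\label{cor-uniform}
As $k\to\infty$ we have, uniformly in $d\geq1$,
$$\left(\frac{T(k+1,d)}{(k!)^d}\right)^{1/(kd)}=(1+o(1))\,c_d^{1/d},$$
and the same holds for $B(k,d)$. If $k$ and $d$ both tend to infinity, at arbitrary rates, then the limit is $e/2$.
\end{corollary}

\begin{proof}
This follows from Theorems \ref{thm-birch} and \ref{thm-tverberg}, since $c_d^{1/d}\to e/2$ by \eqref{eq-stirling}.
\end{proof}

\section{Proof of the lower bounds for few parts}\label{sec-high}

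In this section we fix $k\geq2$ and let $d$ grow. We first allow each part to use its own vector configuration, which makes it easy to produce many partitions. Then we show that this additional freedom does not change the exponential growth rate. It will be convenient to number the parts by $a=0,\ldots,k-1$.

\begin{definition}[System]\label{def-system}
Let $m_0,\ldots,m_{k-1}\geq0$ and $n=\sum_am_a\geq1$. A \textit{system} of type $(m_0,\ldots,m_{k-1})$ and size $n$ consists of vectors $v^a_0,v^a_1,\ldots,v^a_n\in\RR^{m_a}$ for each $a$. We call $v_0^a$ the \textit{anchor} of the part $a$.

A \textit{solution} is an ordered partition $(S_0,\ldots,S_{k-1})$ of $\{1,\ldots,n\}$ with $|S_a|=m_a$, such that for each $a$ the family $(v^a_i\mid i\in S_a\cup\{0\})$ is surrounding in $\RR^{m_a}$. For $m_a=0$ this only means that $S_a$ is empty.
\end{definition}

\begin{remark}[Direct sums]\label{rem-sum}
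The direct sum of two systems is formed by taking the disjoint union of the index sets and, for each $a$, the direct sum of the two spaces, with the sum of the two anchors as the new anchor. The types add. By Remark \ref{rem-open} every pair of solutions gives a solution of the direct sum.

In particular, consider a system of size $n$ with $N$ solutions. Take the direct sum of the $k$ systems obtained from it by renumbering the parts cyclically. This is a system of type $(n,\ldots,n)$ with at least $N^k$ solutions.
\end{remark}

The idea for the next theorem is to store all $k$ configurations in the same points, at different scales and in neighboring blocks of coordinates. Each part is then examined after its own rescaling of $\RR^d$, under which only its own configuration remains visible. Separating scales in this way is familiar from the realization of unions of oriented matroids \cite{LW81}.

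\begin{theorem}[Realization of systems]\label{thm-realization}
Suppose that there is a system of type $(m,\ldots,m)$ with $N$ solutions. Then for all $L\geq1$ and all $d\geq(L+k-1)m$ we have
$$B(k,d)\geq N^L.$$
\end{theorem}

\begin{proof}
Decompose $\RR^d=E_0\oplus E_1\oplus\ldots\oplus E_{L+k-1}$ into coordinate subspaces, where $E_\rho$ has dimension $m$ for $\rho\geq1$. For $\rho\geq1$ let $\iota_\rho:\RR^m\to E_\rho$ be the standard identification. Let $\varepsilon>0$, and let $\Phi_a$ be the automorphism of $\RR^d$ which multiplies each $E_\rho$ by $\varepsilon^{-2a\rho}$. We define a family $X$ consisting of three kinds of points.
\begin{itemize}
\item[(i)] For $1\leq l\leq L$ and $1\leq i\leq km$ we take the point
$$x_{l,i}=\sum_{b=0}^{k-1}\varepsilon^{b^2}\iota_{l+b}(v^b_i).$$
\item[(ii)] For each $a$ we take a family $F_a$ containing one copy of each of the $d-Lm$ standard basis vectors outside $E_{a+1}\oplus\ldots\oplus E_{a+L}$.
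\item[(iii)] For each $a$ we take the point $z_a=\Phi_a^{-1}(y_a)$, where
$$y_a=\sum_{l=1}^L\iota_{l+a}(v_0^a)-\sum_{f\in F_a}f.$$
\end{itemize}
In total these are $kLm+k(d-Lm)+k=kq$ points.

Choose for each $l=1,\ldots,L$ a solution $(S^l_0,\ldots,S^l_{k-1})$ of the system. Let $X_a$ consist of $z_a$, the members of $F_a$, and the points $x_{l,i}$ with $1\leq l\leq L$ and $i\in S^l_a$. The $X_a$ form a partition of $X$ into parts of size $q$. As $X_a$ is the part containing $z_a$, the $N^L$ choices give different unordered partitions.

It remains to show that $X_a$ is surrounding for small $\varepsilon$. We apply $\Phi_a$ and rescale the vectors by positive factors. The point $z_a$ becomes $y_a$, and each $f\in F_a$ can be rescaled back to $f$. For the other points we compute
$$\varepsilon^{a^2+2al}\,\Phi_a(x_{l,i})=\sum_{b=0}^{k-1}\varepsilon^{(b-a)^2}\iota_{l+b}(v_i^b),$$
which tends to $\iota_{l+a}(v_i^a)$ as $\varepsilon\to0$.

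The vectors $\iota_{l+a}(v^a_i)$ with $1\le l\le L$ and $i\in S^l_a$, together with $F_a$, form a basis of $\RR^d$. Since we have chosen solutions, $-y_a$ has strictly positive coordinates in this basis. So the limit family is surrounding. By Remark \ref{rem-open} the same is true for $X_a$ if $\varepsilon$ is small. There are only finitely many choices to consider, so one $\varepsilon$ works for all of them.
\end{proof}

\begin{corollary}[Existence of the growth rate]\label{cor-limit}
The limit $\beta_k=\lim_{d\to\infty}B(k,d)^{1/d}$ exists. It equals the supremum of $N^{k/n}$ over all systems, where $n$ is the size and $N$ the number of solutions.
\end{corollary}

\begin{proof}
Consider a system of size $n$ with $N$ solutions. By Remark \ref{rem-sum} and Theorem \ref{thm-realization} we have $B(k,d)\geq N^{k(\lfloor d/n\rfloor-k+1)}$ for large $d$. So the lower limit is at least the supremum, which is therefore finite by Theorem \ref{thm-birch}.

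Conversely, a family $x_1,\ldots,x_{kq}$ in $\RR^d$ defines a system of type $(q,\ldots,q)$ by $v^a_i=(x_i,1)$ and $v^a_0=(0,-1)$. Each Birch partition gives a solution. Hence $B(k,d)^{1/q}$ is at most the supremum for every $d$.
\end{proof}

\begin{notation}[Admissible partition]
Let $\pi_0,\ldots,\pi_{k-1}$ be permutations of $\{1,\ldots,n\}$, and let $\delta_0,\ldots,\delta_{k-1}\in\{0,1\}$. Consider an ordered partition $(S_0,\ldots,S_{k-1})$ of $\{1,\ldots,n\}$, with empty parts allowed. We call it \textit{admissible} if for each $a$ the elements $t_1<t_2<\ldots$ of $\pi_a(S_a)$ satisfy $t_i\equiv i+\delta_a\pmod2$.
\end{notation}

\begin{lemma}[Systems from admissible partitions]\label{lem-admissible}
If there are $W$ admissible partitions, then $\beta_k\geq\big(W/(n+1)^k\big)^{k/n}$.
\end{lemma}

\begin{proof}
At least $W/(n+1)^k$ admissible partitions have the same vector $(m_0,\ldots,m_{k-1})$ of part sizes. Define a system of this type by
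$$v^a_0=(-1)^{\delta_a}\gamma_{m_a}(0),\qquad v^a_i=(-1)^{\pi_a(i)}\gamma_{m_a}(\pi_a(i)).$$
By Example \ref{ex-alternating} these partitions are solutions. Now apply Corollary \ref{cor-limit}.
\end{proof}

The permutation in part (b) of the following theorem is essentially the one which von Stengel \cite{vS99} uses to construct bimatrix games with many equilibria, and the constant $1+\sqrt2$ is his. His construction involves two differently labeled polytopes. Theorem \ref{thm-realization} is what allows us to pass to a single one.

\begin{theorem}[Bounds for the growth rate]\label{thm-beta}
Let $k\geq2$.
\begin{itemize}
\item[(a)] We have $\big\lfloor(k+1)^2/4\big\rfloor^{k/2}\leq\beta_k\leq k!\,(e/2)^{k-1}$.
\item[(b)] We have $\beta_2\geq1+\sqrt2$.
\end{itemize}
In particular $\beta_k>k!$ for every $k\geq2$.
\end{theorem}

\begin{proof}
(a) The upper bound follows from Theorem \ref{thm-birch} and $c_d^{1/d}\to e/2$.

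For the lower bound let $n=2h$ and $u=\lfloor(k+1)/2\rfloor$. Let all $\pi_a$ be the identity, and let $\delta_a=0$ for exactly $u$ values of $a$. We assign the numbers $1,\ldots,n$ to the parts in increasing order. At every moment each part is waiting either for an odd or for an even number, and this changes whenever it receives a number.

At the beginning $u$ parts wait for an odd number, so there are $u$ choices for the number $1$. Afterwards $k+1-u$ parts wait for an even number. Once one of them has received the number $2$, again $u$ parts wait for an odd number. Continuing in this way we get
$$W=\big(u(k+1-u)\big)^h=\big\lfloor(k+1)^2/4\big\rfloor^h.$$
The claim follows from Lemma \ref{lem-admissible} for $h\to\infty$.

(b) Let $n=2h$ and $\delta_0=\delta_1=0$. Let $\pi_0$ be the identity, and let $\pi_1$ exchange $2i-1$ and $2i$ for all $i$. Cut $\{1,\ldots,n\}$ into intervals of length $2$ or $4$, and distribute them as follows.
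\begin{itemize}
\item An interval $\{2i-1,2i\}$ is given entirely to $S_0$ or entirely to $S_1$.
\item From an interval $\{2i-1,\ldots,2i+2\}$ we give $2i-1$ and $2i+2$ to $S_0$, and we give $2i$ and $2i+1$ to $S_1$. The images of the latter under $\pi_1$ are $2i-1$ and $2i+2$.
\end{itemize}
Each interval contributes to $\pi_a(S_a)$ either nothing, or an odd number followed by an even one. So these partitions are admissible, and they are pairwise different. Their number $w_h$ satisfies $w_0=1$, $w_1=2$ and $w_h=2w_{h-1}+w_{h-2}$. Hence $w_h^{1/h}\to1+\sqrt2$, and we apply Lemma \ref{lem-admissible} again.

For $k=2$ the last assertion follows from (b). For $k\geq3$ it follows from (a), because
$$(k!)^2=\prod_{i=1}^ki(k+1-i)<\big\lfloor(k+1)^2/4\big\rfloor^k.$$
Here every factor is at most $\lfloor(k+1)^2/4\rfloor$, and the factor for $i=1$ is strictly smaller.
\end{proof}

\begin{corollary}[Failure of Hell's bound]\label{cor-hell}
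We have $B(k,d)>(k!)^d$ for all but finitely many pairs $(k,d)$ with $k,d\geq2$.
\end{corollary}

\begin{proof}
Example \ref{ex-51} covers all pairs with $k\geq51$. For each of the remaining values of $k$, Theorem \ref{thm-beta} covers all sufficiently large $d$.
\end{proof}

Two vertices of a polytope are called \textit{complementary} if no facet contains both. The cube of dimension $D$ has $2^{D-1}$ complementary pairs.

\begin{corollary}[Complementary vertices of simple polytopes]\label{cor-polytope}
As $D\to\infty$, there are simple polytopes of dimension $D$ with $2D$ facets which have at least $(1+\sqrt2-o(1))^D$ pairs of complementary vertices.
\end{corollary}

\begin{proof}
Let $D=q$, and let $x_1,\ldots,x_{2q}\in\RR^d$ have $B(2,d)\geq1$ Birch partitions. We can assume that any $d$ of the points are linearly independent. Put
$$P=\Big\{\lambda\in\RR_{\geq0}^{2q}\ \Big|\ \sum_i\lambda_ix_i=0,\ \sum_i\lambda_i=1\Big\}.$$
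A Birch partition shows that the $q$ equations are independent and have a strictly positive solution. So $P$ has dimension $q$.

Every point of $P$ has at least $q$ non-zero coordinates. Hence exactly $q$ of the inequalities are tight at each vertex, and $P$ is simple. The supports of its vertices are the surrounding subfamilies of size $q$. Each of the $2q$ inequalities is tight at one of the two vertices given by a Birch partition, so they define $2q$ different facets. Thus the complementary pairs of $P$ correspond to the Birch partitions, and the claim follows from Theorem \ref{thm-beta} (b).
\end{proof}

\begin{remark}[Relationship to bimatrix games]
Let $\nu(m)$ be the maximal number of Nash equilibria of a non-degenerate $m\times m$ bimatrix game. Consider two simple polytopes of dimension $m$, each given by $2m$ labeled inequalities in non-degenerate position. By \cite[Section 2]{vS99}, $\nu(m)+1$ is the maximal number of pairs of vertices, one from each polytope, whose sets of tight labels are complementary.

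Writing both polytopes in slack coordinates, we see that such pairs are solutions of a system of type $(m,m)$. So $\nu(m)+1\leq\beta_2^m$ by Corollary \ref{cor-limit}. Two copies of the polytope $P$ above give $\nu(q)+1\geq2B(2,d)$. Hence
$$\beta_2=\lim_{m\to\infty}\nu(m)^{1/m}.$$
Finding $\beta_2$ is thus the same problem as finding the growth rate of the maximal number of equilibria.
\end{remark}

\begin{remark}[Remaining gaps]
For fixed $d$ the two bounds of Theorem \ref{thm-birch} differ by a factor of order $k^{d/2}$. We do not know the correct power of $k$, either here or in Theorem \ref{thm-tverberg} (a). The two bounds for $\beta_k$ in Theorem \ref{thm-beta} (a) differ by a factor of order $\sqrt k$. Finally, for fixed $k$ and $d\to\infty$ our estimates do not decide whether $T(k+1,d)$ grows with the same base $\beta_k$ as $B(k,d)$.
\end{remark}

\end{document}
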